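\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\A}{\mathsf A}
\newcommand{\K}{\mathsf K}
\newcommand{\Q}{\mathsf Q}
\newcommand{\KSD}{\operatorname{KSD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{Band-Limited Coulomb Stein Variational Gradient Descent:}\\
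Linear Convergence and Optimal Particle Accuracy at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For general targets, the known long-time guarantees for deterministic
finite-particle Stein variational gradient descent (SVGD) either concern
averaged or best iterates, or need the spectrum of the target's Langevin
generator and give logarithmic rates. We prove last-iterate bounds of optimal
order that hold at all times and use only the score. The kernel is the Coulomb
kernel on $\T^d$, restricted to band-limited gradient fields. For every smooth
positive target, SVGD with a step size independent of $N$, started from an
$N$-point lattice, converges linearly to a fixed point. At time $t$ its error on
test functions of smoothness $s$ is $O(e^{-\gamma t}+N^{-s/d})$ for every
$s>0$, and no $N$-point rule does better in $N$. For independent initial
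particles we prove propagation of chaos at rate $N^{-1/2+\epsilon}$, uniformly
in time. In dimension $d\ge2$, one increase of the cutoff then gives error
$N^{-(1-\epsilon)s/d}$. No convexity or closeness to the target is assumed. The
same results hold for a weighted scalar kernel. For the translation-invariant
scalar kernel, the lattice error bounds hold up to any polynomial time.
\end{abstract}

\section{Introduction}

Bayesian computation often comes down to averaging against a density
$\pi=Z^{-1}e^{-V}$ whose constant $Z$ is unknown. Stein variational gradient
descent (SVGD), due to \citet{LiuWang2016}, approximates such averages with $N$
equally weighted particles that move deterministically. Write $b:=-\nabla V$.
Given a step size $\eta$ and a positive-semidefinite kernel $k$, which may be
matrix-valued as in \citet{WangEtAl2019}, the iteration is
\begin{equation}\label{eq:svgd}
 x_{n+1}^i=x_n^i+\frac\eta N\sum_{j=1}^N
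 \bigl\{k(x_n^i,x_n^j)\,b(x_n^j)+\operatorname{div}_2k(x_n^i,x_n^j)\bigr\}.
\end{equation}
The divergence acts row by row on the second argument. The output is the last
empirical measure $\mu_n:=N^{-1}\sum_i\delta_{x_n^i}$. One wants to know whether
it converges, how many steps are needed, and how close it comes to $\pi$ for a
given $N$.

In the population limit, SVGD is a gradient flow of relative entropy whose
dissipation is the squared kernel Stein discrepancy (KSD)
\citep{Liu2017,LuLuNolen2019,Duncan2023}. This gives time-averaged rates
\citep{Korba2020}. Last-iterate rates are known for kernels of finite order.
\citet{CSW2024} prove exponential convergence for weighted kernels with a
Coulomb singularity. For the periodic Riesz kernels $\kappa_a$, defined by
$(-\Delta)^a\kappa_a=\delta_0-1$, \citet{Chizat2026} prove global exponential
convergence at $a=1$ and local polynomial convergence for $a>1$.

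Much less is known for finitely many particles. After the first rate of
\citet{ShiMackey2023}, \citet{BBG2024} used the entropy of the joint particle
law to bound the time-averaged KSD by $O(N^{-1/2})$. \citet{TdH2026a} carried
that method over to singular Riesz kernels and proved convergence of
time-averaged empirical laws. They ask how to pass from population decay to a
last-iterate particle limit, and how to allow deterministic initial
configurations. \citet{BBK2026} obtain propagation of chaos for time averages,
at logarithmic or slower rates. Their bounds in physical time, like those of
\citet{LiuEtAl2023}, rest on moment equations that close for Gaussian targets
or their conjugates.

The result closest to ours is a second paper of \citet{TdH2026b}. There a
matrix kernel is built from the gradients of the eigenfunctions of the target's
Langevin generator, so that SVGD becomes a gradient flow at the particle level
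too. For smooth targets on compact manifolds this yields propagation of chaos
at all times, with rate $(\log N)^{-1/2}$ in a weak discrepancy and a smaller
power of $\log N$ in $W_1$. The construction needs exact eigenpairs. Polynomial
rates at all times are known for two other dynamics. \citet{BanerjeeKim2026} add
Langevin noise to SVGD. \citet{LeeGhosal2026} treat the Coulomb discrepancy flow,
whose drift involves the potential $\kappa_1*\pi$ in place of the score. None of
these bounds improves on independent sampling, although experiments suggest that
SVGD can \citep{Xu2022}.

\subsection{The particle system and its kernel}

We work on $\T^d=\R^d/\Z^d$. Let $e_\xi(x):=e^{2\uppi\mathrm i\xi\cdot x}$, where
the upright $\uppi$ is the circle constant. For an integer $R\ge2$ and a smooth
weight $\omega>0$, define
\begin{equation}\label{eq:kernel}
 k_R(x,y):=\omega(x)\omega(y)\sum_{0<|\xi|_\infty\le R}
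 \frac{M_\xi}{(2\uppi|\xi|)^2}\,e_\xi(x-y).
\end{equation}
We call $k_R$ the \emph{gradient kernel} if $M_\xi=\xi\otimes\xi/|\xi|^2$, and the
\emph{scalar kernel} if $M_\xi=I$. They agree when $d=1$.

The main case is $\omega=1$. The kernel is then translation invariant and does
not involve the target. The scalar kernel gives the Fourier truncation of the
Coulomb SVGD velocity
\[
 -\nabla\kappa_1*\mu+\kappa_1*(b\mu),
\]
and the gradient kernel also discards its divergence-free part. A second useful
case is $\omega=e^V$. Here the two kernels generate the same iteration in every
dimension. Up to normalization of the step, it is the gradient-free SVGD of
\citet{HanLiu2018} with a uniform surrogate density.

\subsection{Main result}

Let $t_n:=n\eta$, and let $d_s$ be the worst-case integration error over the unit
ball of functions of smoothness $s$. Start \eqref{eq:svgd} from a lattice, use
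the gradient kernel with $R$ a small multiple of $N^{1/d}$, and take any step
size below a threshold independent of $N$. We prove that the particles converge
and that
\begin{equation}\label{eq:main-intro}
 \KSD(\mu_n)\le Ce^{-\gamma t_n},
 \qquad
 d_s(\mu_n,\pi)\le C_s\bigl(e^{-\gamma t_n}+N^{-s/d}\bigr)
 \qquad(n\ge0,\ s>0).
\end{equation}
The first bound has no finite-particle error term. The second shows that
$O(\log N)$ iterations reach the best order available to any $N$-point rule.
For independent initial particles and a smaller cutoff, every particle stays
within $N^{-1/2+\epsilon}$ of its population trajectory forever. For $d\ge2$,
raising the cutoff once then recovers the exponent in \eqref{eq:main-intro} up
to an arbitrarily small loss.

These are results for smooth data on the torus, and their constants depend on
the dimension and the target. The cutoff is essential to the proof: we make no
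all-time claim for the untruncated Riesz system of \citet{TdH2026a}. For the
scalar kernel with $\omega=1$ and $d\ge2$, we reach every polynomial horizon but
not infinite time.

\subsection{Proof mechanism}

As in \citep{BBK2026,TdH2026b}, we compare particles and population up to a
logarithmic time and argue differently afterwards. The difficulty is the second
part. We have no particle-level Lyapunov function, and even a tiny residual
velocity could move the particles a long way in infinite time. The proof has
three steps.

\begin{enumerate}
\item \emph{Population convergence.} The discrete-time Coulomb iteration
converges exponentially in every $C^m$ norm. We adapt the maximum principle and
entropy argument of \citet{Chizat2026}, and pass to derivatives with a
logarithmic inequality, as \citet{LeeGhosal2026} do for their flow.

\item \emph{Comparison with polynomial loss.} We transport the smooth initial
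density by the particle velocity and compare it with the population in
$L^2(\pi)$. The linearized Stein operator is nonnegative in that space, so the
error grows only polynomially in time. Closing a nonlinear estimate by
high-order consistency goes back to \citet{Strang1964} and, for particle methods,
to \citet{BealeMajda1982}.

\item \emph{Trapping.} The velocity obeys a linear recursion whose coefficients
are band-limited moments of $\mu_n$, up to small errors. For the gradient kernel
this recursion has a spectral gap independent of $R$. The gap survives while the
particles move a small fraction of $1/R$. It forces the velocity to decay
geometrically, so they never move farther.
\end{enumerate}

\citet{LiuWang2018} observed that SVGD fixed points integrate certain Stein
features exactly. Our limits do so for about $R^d$ features, which makes them
analogues of the optimal-order designs of \citet{BRV2013}. Sampling inequalities
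at scale $1/R$ are central to that work as well as to our third step.

\section{Setting and theorem statements}\label{sec:setting}

\subsection{The target and the functional setting}

\begin{assumption}\label{ass}
The potential $V$, the weight $\omega$ and the initial probability density
$\rho_0$ belong to $C^\infty(\T^d)$, and $\omega,\rho_0>0$.
\end{assumption}

This assumption is in force throughout. We call $(d,V,\omega,\rho_0)$ the
\emph{data}. Constants may depend on the data and on exponents fixed in the
statement at hand, but never on $N$, $R$, $\eta$ or time.

Let $\cT_R$ be the span of $\{e_\xi:|\xi|_\infty\le R\}$, with orthogonal
projection $P_R$. Unless a measure is displayed, norms and the pairing
$\langle\cdot,\cdot\rangle$ refer to Lebesgue measure. Let
$\cC^s=B^s_{\infty,\infty}$ be the H\"older--Zygmund space, and set
\[
 d_s(\mu,\pi):=\sup_{\|f\|_{\cC^s}\le1}\Bigl|\int f\dd(\mu-\pi)\Bigr|
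 \qquad(s>0).
\]
Wasserstein distances are denoted by $W_q$.

Put $\beta:=\nabla\omega+\omega b$. The Stein operator, its weighted version, and
the transpose of the latter are
\[
 \cS v:=\nabla\cdot v+b\cdot v,\qquad
 \cS_\omega\Phi:=\cS(\omega\Phi)=\omega\nabla\cdot\Phi+\beta\cdot\Phi,\qquad
 \cS_\omega^*\mu=-\nabla(\omega\mu)+\beta\mu.
\]
Let $\K$ be the Fourier multiplier $M_\xi/(2\uppi|\xi|)^2$, set to zero at
$\xi=0$, and define
\[
 h[\mu]:=\K\cS_\omega^*\mu,\qquad h_R[\mu]:=P_Rh[\mu].
\]
These fields are linear in $\mu$ and vanish at $\mu=\pi$. If $\omega=e^V$, then
$\beta=0$ and $\cS_\omega^*\mu$ is a gradient, so the choice of $M_\xi$ has no
effect. Since $M_\xi$ is a projection, the KSD of $k_R$ is given by
\[
 \KSD_R(\mu)^2:=\langle\cS_\omega^*\mu,P_R\K\cS_\omega^*\mu\rangle
 =\|\nabla h_R[\mu]\|_2^2 .
\]

Iteration \eqref{eq:svgd} with $k=k_R$ reads $x_n^i=X_n(x_0^i)$, where $X_0=\id$
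and
\begin{equation}\label{eq:particle}
 X_{n+1}=(\id+\eta v_n)\circ X_n,\qquad
 v_n:=\omega h_R[\mu_n],\qquad \mu_n=(X_n)_\#\mu_0.
\end{equation}
The population iteration has no cutoff. It is defined by $\bar X_0=\id$ and
\begin{equation}\label{eq:population}
 \bar X_{n+1}=(\id+\eta\bar v_n)\circ\bar X_n,\qquad
 \bar v_n:=\omega h[\bar\rho_n],\qquad \bar\rho_n:=(\bar X_n)_\#\rho_0.
\end{equation}
We lift these maps to $\R^d$ as periodic perturbations of the identity.

\subsection{Last-iterate convergence and propagation of chaos}

The first statement concerns the population and fixes the admissible step
sizes.

\begin{proposition}[Population convergence]\label{prop:population}
There are $\eta_0,\lambda\in(0,1]$ such that, for either kernel and
$0<\eta\le\eta_0$, we have $\eta\|\bar v_n\|_{C^1}\le1/4$ and
\[
 \|\log(\bar\rho_n/\pi)\|_{C^m}+\|\bar v_n\|_{C^m}\le C_me^{-\lambda t_n},
 \qquad
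 \|D\bar X_n\|_{C^m}+\|(D\bar X_n)^{-1}\|_{C^m}\le C_m
\]
for all $m,n\ge0$. Moreover,
$\|\bar X_n-\bar X_\infty\|_\infty\le Ce^{-\lambda t_n}$ for a smooth map
$\bar X_\infty$ with $(\bar X_\infty)_\#\rho_0=\pi$.
\end{proposition}

From now on $0<\eta\le\eta_0$. We will decrease $\eta_0$ finitely many times, in
a way that depends only on the data. By \emph{lattice initialization} we mean
that $\rho_0=1$, $N=\ell^d$, and the $x_0^i$ are the points of
$\ell^{-1}\Z^d/\Z^d$.

\begin{theorem}[Linear convergence with optimal accuracy]\label{thm:lattice}
There are $c_0,\gamma>0$ and $N_0$, depending only on the data, with the
following property. Use lattice initialization with $N\ge N_0$, and the gradient
kernel with $R=\lfloor c_0N^{1/d}\rfloor$.
\begin{enumerate}
\item The particles converge to a fixed point $(x_\infty^i)$ of \eqref{eq:svgd},
and
\begin{equation}\label{eq:linear}
 \KSD_R(\mu_n)+\max_i|x_n^i-x_\infty^i|\le Ce^{-\gamma t_n}\qquad(n\ge0).
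\end{equation}
\item For all $n\ge0$ and $s>0$,
\begin{equation}\label{eq:optimal}
 d_s(\mu_n,\pi)\le C_s\bigl(e^{-\gamma t_n}+N^{-s/d}\bigr),\qquad
 W_\infty(\mu_n,\pi)\le C\bigl(e^{-\gamma t_n}+N^{-1/d}\bigr).
\end{equation}
\item Every measure $\mu$ carried by $N$ points satisfies
$d_s(\mu,\pi)\ge c_sN^{-s/d}$.
\end{enumerate}
\end{theorem}

The next two theorems show that the initial particles need not be ordered. An
event is called \emph{overwhelming} if its complement has probability
$O(N^{-L})$ for every $L$.

\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm:iid}
Let the $x_0^i$ be independent with law $\rho_0$. Use the gradient kernel with
$R=\lfloor N^\theta\rfloor$, where $0<\theta<1/(6d+6)$. On an overwhelming event,
the particles converge, \eqref{eq:linear} holds, and
\begin{gather}
 \sup_{n\ge0}\max_i|x_n^i-\bar X_n(x_0^i)|\le CN^{-1/2+3d\theta}\log N,
 \label{eq:chaos}\\
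 d_s(\mu_n,\pi)\le C_s\bigl(e^{-\gamma t_n}+N^{-\theta s}\bigr)
 \qquad(n\ge0,\ s>0).\label{eq:iid-error}
\end{gather}
If $d\ge3$ and $\theta<1/(18d)$, then
$\E\sup_nW_1(\mu_n,\bar\rho_n)\le CN^{-1/d}$.
\end{theorem}

The trajectories $(\bar X_n(x_0^i))_{n\ge0}$ are independent, so
\eqref{eq:chaos} is propagation of chaos for entire paths. The order $N^{-1/d}$
in the last assertion is already sharp at $n=0$.

\begin{theorem}[Near-optimal accuracy from a random start]\label{thm:switch}
Let $d\ge2$, $0<\epsilon<1$ and $0<\theta\le\epsilon/(12d)$. Run the iteration
of Theorem~\ref{thm:iid} up to a step $n_1$ with $t_{n_1}\ge\lambda^{-1}\log N$,
and continue with the cutoff $\lfloor N^{(1-\epsilon)/d}\rfloor$. There is
$\gamma_\epsilon>0$ such that, on an overwhelming event, the particles converge
and
\[
 d_s(\mu_n,\pi)\le
 C_s\bigl(e^{-\gamma_\epsilon(t_n-t_{n_1})}+N^{-(1-\epsilon)s/d}\bigr)
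 \qquad(n\ge n_1,\ s>0).
\]
\end{theorem}

The gradient projection is needed only to reach infinite time.

\begin{theorem}[Scalar kernels on polynomial horizons]\label{thm:scalar}
Use lattice initialization and the scalar kernel with
$R=\lfloor c_0N^{1/d}\rfloor$. For every $L\ge1$ and all $N\ge N_0(L)$, the bounds
\eqref{eq:optimal} hold for $t_n\le N^L$ and $0<s\le L$.
\end{theorem}

\begin{remark}[Continuous time]
Neither the constants nor the event in Theorem~\ref{thm:iid} depend on $\eta$.
Letting $\eta\to0$ at fixed $N$ therefore gives \eqref{eq:linear},
\eqref{eq:optimal} and \eqref{eq:iid-error} for the SVGD differential equation.
By Proposition~\ref{prop:population}, the population maps converge along a
subsequence to the flow of a smooth solution of the mean-field equation, and
\eqref{eq:chaos} holds with that flow.
\end{remark}

\section{Stein--Coulomb structure}\label{sec:structure}

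This section collects the static estimates. We use the following classical
facts, for $1<q<\infty$. A pseudodifferential operator of order $-j$ maps
$W^{m,q}$ to $W^{m+j,q}$ \citep[Chapter 13]{Taylor}. The Fourier projections onto
boxes are uniformly bounded on $L^q$. For $F\in\cT_{4R}$ and $1\le r\le\infty$,
the Bernstein and Nikolskii inequalities give
\begin{equation}\label{eq:bernstein}
 \|\nabla F\|_r\le CR\|F\|_r,\qquad \|F\|_\infty\le CR^{d/r}\|F\|_r.
\end{equation}
Finally, the operator
$\cL\psi:=\cS_\omega\nabla\psi=\pi^{-1}\nabla\cdot(\pi\omega\nabla\psi)$ is
elliptic with smooth coefficients. If $\int f\dd\pi=0$, then $\cL\psi=f$ has a
unique mean-zero solution, and
\begin{equation}\label{eq:elliptic}
 \|\psi\|_{H^2}\asymp\|f\|_2,\qquad
 \|\psi\|_{\cC^{s+2}}\le C_s\|f\|_{\cC^s}\quad(s>0).
\end{equation}

\subsection{Coercivity and integration error}

Since $M_\xi\xi=\xi$, both kernels satisfy, for every signed measure $\mu$,
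\begin{equation}\label{eq:key}
 \int\cL\psi\dd\mu=\langle\nabla h_R[\mu],\nabla^2\psi\rangle
 \qquad(\psi\in\cT_R).
\end{equation}
The same identity holds without cutoff for $\mu\in L^2$ and $\psi\in H^2$.

\begin{lemma}[Local damping and coercivity]\label{lem:coercive}
We have $\cS_\omega h[\nu]=\omega^2\nu+\cR\nu$, where $h$ and $\cR$ are
pseudodifferential operators of order $-1$. If $\nu\in L^2$ has mean zero, then
\[
 \langle\nu,\cS_\omega h[\nu]\rangle=\|\nabla h[\nu]\|_2^2\ge c\|\nu\|_2^2 .
\]
\end{lemma}

\begin{proof}
Because $-\nabla\cdot\K\nabla g=g-\int g$, the first identity holds with
\[
 \cR\nu=-\omega\int\omega\nu+\omega\nabla\cdot\K(\beta\nu)+\beta\cdot h[\nu].
\]
For the inequality, solve $\cL\psi=\nu/\pi$. Then \eqref{eq:key} and
\eqref{eq:elliptic} give $\int\nu^2/\pi\le C\|\nabla h[\nu]\|_2\|\nu\|_2$.
\end{proof}

The truncated KSD sees finitely many moments. These suffice to control the
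integration error down to the scale $1/R$.

\begin{lemma}[Integration error]\label{lem:cubature}
For either kernel, every probability measure $\mu$ and every $s>0$,
\[
 d_s(\mu,\pi)\le C_s\bigl(\KSD_R(\mu)+R^{-s}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{\cC^s}\le1$ and solve $\cL\psi=f-\int f\dd\pi$. A smooth Fourier
cutoff gives $\psi_R\in\cT_R$ with $\|\psi_R\|_{H^2}\le C_s$ and
$\|\psi-\psi_R\|_{C^2}\le C_sR^{-s}$. Write
\[
 \int f\dd(\mu-\pi)=\int\cL\psi_R\dd\mu+\int\cL(\psi-\psi_R)\dd\mu
\]
and apply \eqref{eq:key} to the first term.
\end{proof}

\subsection{A sampling inequality}

The following quantity measures whether a probability measure looks like $\pi$
at scale $1/R$:
\[
 \Delta_R(\mu):=\sup\Bigl\{\Bigl|\int F\dd(\mu-\pi)\Bigr|:
 F\in\cT_{3R},\ \|F\|_1\le1\Bigr\}.
\]
Write $F^*(x):=\sup_{|y-x|\le2/R}|F(y)|$. Fix an even
$\chi\in C_c^\infty((-4,4)^d)$ equal to one on $[-3,3]^d$, and put
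$\Gamma_R:=\sum_\xi\chi(\xi/R)e_\xi$. Then $\Gamma_R*F=F$ on $\cT_{3R}$. By
Poisson summation, $|\Gamma_R|\le C\Omega_R$, where
$\Omega_R(x):=R^d(1+R\operatorname{dist}(x,0))^{-d-1}$.

We estimate $h_R$ by duality. Let $2\le p<\infty$, let $p'$ be the dual exponent,
and for a vector field $\varphi$ with $\|\varphi\|_{p'}\le1$ put
$\Phi:=P_R\K\varphi$. Then
\begin{equation}\label{eq:dual}
 \langle h_R[\mu],\varphi\rangle=\int\cS_\omega\Phi\dd\mu,\qquad
 \|\Phi\|_{W^{2,p'}}\le C_p,\qquad \|\Phi\|_{W^{3,p'}}\le C_pR.
\end{equation}

\begin{lemma}[Stability under small displacements]\label{lem:sampling}
Suppose $\Delta_R(\mu)\le1$. Then
\begin{equation}\label{eq:maximal}
 \|F^*\|_{L^q(\mu)}\le C\|F\|_q\qquad(F\in\cT_{3R},\ 1\le q<\infty).
\end{equation}
If also $W_\infty(\mu,\mu')\le r\le2/R$, then for $2\le p<\infty$,
\begin{equation}\label{eq:move}
 \Delta_R(\mu')\le\Delta_R(\mu)+CRr,\qquad \|h_R[\mu'-\mu]\|_p\le C_pr.
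\end{equation}
\end{lemma}

\begin{proof}
Test $\mu-\pi$ against translates of the Fej\'er kernel of degree $R$. This
shows that balls of radius $c/R$ have $\mu$-mass at most $CR^{-d}$, and hence
$\Omega_R*\mu\le C$. From $F=\Gamma_R*F$ we get $F^*\le C\Omega_R*|F|$. Jensen's
inequality gives $(F^*)^q\le C^q\Omega_R*|F|^q$, and integration against $\mu$
proves \eqref{eq:maximal}.

For any $C^1$ function $F$ we have
$|\int F\dd(\mu'-\mu)|\le r\int(\nabla F)^*\dd\mu$. For $F\in\cT_{3R}$, combine
this with \eqref{eq:maximal} and \eqref{eq:bernstein} to get the first bound in
\eqref{eq:move}. For the second, take $F=\cS_\omega\Phi$ and apply
\eqref{eq:maximal} to the derivatives of $\Phi$ of order at most two.
\end{proof}

\section{Convergence of the population iteration}\label{sec:population}

Both this section and the next rest on the change-of-variables formula for one
step. If $\eta\|v\|_{C^1}\le1/2$, then $\id+\eta v$ is a diffeomorphism. It pushes
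$\pi e^u$ forward to $\pi e^{u'}$, where
\begin{equation}\label{eq:step}
 u'\circ(\id+\eta v)=u-J(v),\qquad
 J(v):=\log\det(I+\eta\nabla v)-V\circ(\id+\eta v)+V.
\end{equation}
With $\mathbf v:=(v,\nabla v)$, Taylor's formula gives
\begin{equation}\label{eq:J}
 J(v)=\eta\,\cS v+\eta^2\mathcal Q(x,\eta\mathbf v)[\mathbf v,\mathbf v],
\end{equation}
where $\mathcal Q$ is a fixed smooth family of quadratic forms. From here on we
write $a:=\omega^2\pi$, with minimum $a_->0$ and maximum $a_+$.

\begin{proof}[Proof of Proposition~\ref{prop:population}]
In this proof we drop the bars and fix $p=2d$. Put $u_k:=\log(\rho_k/\pi)$,
$\nu_k:=\rho_k-\pi$ and $\Psi_k:=\id+\eta v_k$. We show by induction that
\begin{equation}\label{eq:pop-induction}
 \eta\|v_k\|_{C^1}^2\le\alpha e^{-\alpha t_k}.
\end{equation}
The constant $\alpha\in(0,1]$ is chosen in Step~3, and $\eta_0\le1/16$ is chosen
last. The bound holds at $k=0$ for small $\eta_0$, and it implies
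$\eta\|v_k\|_{C^1}\le1/4$. Assume it for $k\le n$. By \eqref{eq:step},
\eqref{eq:J} and Lemma~\ref{lem:coercive},
\begin{equation}\label{eq:pop-recursion}
 u_{k+1}\circ\Psi_k=u_k-\eta a(e^{u_k}-1)-\eta\cR\nu_k
 +O(\eta\alpha e^{-\alpha t_k})\qquad(k\le n).
\end{equation}
The bounds derived below hold for $k\le n+1$, with constants independent of $n$.

\emph{Step 1: an upper bound.} Suppose $u_k\le U$ with $U\ge0$. Since
$\|\nu_k\|_1\le2$ and $W^{1,p}\subset L^\infty$,
\begin{equation}\label{eq:Rnu}
 \|\cR\nu_k\|_\infty\le C\|\nu_k\|_1^{1/p}\|\nu_k\|_\infty^{1-1/p}
 \le Ce^{(1-1/p)U}.
\end{equation}
If $\eta a_+e^U\le1/2$, the map $s\mapsto s-\eta a(e^s-1)$ is increasing on
$(-\infty,U]$. Hence
\[
 u_{k+1}\le U-\eta a_-(e^U-1)+C\eta e^{(1-1/p)U}.
\]
Fix $U\ge\|u_0\|_\infty$ so large that the right side is at most $U$. Then
$u_k\le U$ throughout.

\emph{Step 2: entropy.} Let $H_k:=\int u_k\rho_k$, so that
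$H_k\le\int\nu_k^2/\pi$. By \eqref{eq:step}, $H_{k+1}=H_k-\int J(v_k)\rho_k$. We
have $\int\cS v_k\dd\pi=0$, $\rho_k\le C$ and $\|v_k\|_{H^1}\le C\|\nu_k\|_2$.
Thus \eqref{eq:J} and Lemma~\ref{lem:coercive} give, for small $\eta$,
\[
 H_{k+1}\le H_k-(c\eta-C\eta^2)\|\nu_k\|_2^2\le(1-c'\eta)H_k.
\]
Pinsker's inequality and the first bound in \eqref{eq:Rnu} now yield
$\|\cR\nu_k\|_\infty\le Ce^{-c_1t_k}$, with $C,c_1$ independent of $\alpha$.

\emph{Step 3: uniform decay.} For $s\le U$ we have $|s-\eta a(e^s-1)|\le|s|$.
Also $\eta\sum_k\alpha e^{-\alpha t_k}\le2$. Summing \eqref{eq:pop-recursion}
therefore gives $\|u_k\|_\infty\le U'$, with $U'$ independent of $\alpha$. Put
$c_2:=a_-e^{-U'}$ and fix $\alpha:=\min\{1,c_1,c_2/2\}$. Then
\[
 \|u_{k+1}\|_\infty\le(1-c_2\eta)\|u_k\|_\infty+C\eta e^{-\alpha t_k},
 \qquad\text{so}\qquad \|u_k\|_\infty\le Ce^{-\alpha t_k}.
\]

\emph{Step 4: one derivative.} Differentiate \eqref{eq:step}, using \eqref{eq:J}
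and Lemma~\ref{lem:coercive}. The main term is $(1-\eta ae^{u_k})\nabla u_k$. The
terms $\eta(e^{u_k}-1)\nabla a$ and $\eta\nabla\cR\nu_k$ have $L^p$ norm at most
$C\eta\|u_k\|_\infty$. The quadratic term contributes at most
$C\eta^2\|v_k\|_{C^1}\|v_k\|_{W^{2,p}}$, and
$\|v_k\|_{W^{2,p}}\le C\|u_k\|_{W^{1,p}}$. After a change of variables,
\begin{equation}\label{eq:gradient-recursion}
 \|\nabla u_{k+1}\|_p\le(1+C\eta\|v_k\|_{C^1})
 \bigl[(1-c_2\eta)\|\nabla u_k\|_p+C\eta e^{-\alpha t_k}\bigr].
\end{equation}
The map $\nu\mapsto\nabla(\omega h[\nu])$ has order zero. Splitting its output at
frequency $2^j$ gives the inequality of Beale--Kato--Majda type \citep{BKM1984}
\[
 \|v_k\|_{C^1}\le C\bigl(j\|\nu_k\|_\infty+2^{-j/2}\|\nu_k\|_{W^{1,p}}\bigr)
 \qquad(j\ge1).
\]
Let $B_k:=e+\|\nabla u_k\|_p$, and take the least $j$ with
$2^{-j/2}B_k\le e^{-\alpha t_k}$. We obtain
$\|v_k\|_{C^1}\le Ce^{-2\alpha t_k/3}\log B_k$. Inserted into
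\eqref{eq:gradient-recursion}, this gives
\[
 \log B_{k+1}\le(1+C\eta e^{-2\alpha t_k/3})\log B_k .
\]
Hence $B_k\le C$ and $\|v_k\|_{C^1}\le Ce^{-2\alpha t_k/3}$. For small $\eta_0$
this proves \eqref{eq:pop-induction} at $k=n+1$ and closes the induction.

\emph{Step 5: conclusion.} Set $\lambda:=\alpha/2$. Now
\eqref{eq:gradient-recursion} gives $\|u_k\|_{W^{1,p}}\le Ce^{-\lambda t_k}$.
Appendix~\ref{app:higher} extends this to every $W^{m,p}$, which proves the
bounds on $u_k$ and $v_k$. In particular $\eta\sum_k\|v_k\|_{C^m}\le C_m$. The
product formula for $D\bar X_n$ then bounds this matrix and its inverse.
Differentiating \eqref{eq:population} and applying the discrete Gr\"onwall
inequality bounds their derivatives, one order at a time. Summing the increments
gives the convergence of $\bar X_n$, and $\bar\rho_n\to\pi$ identifies the image
of $\rho_0$ under the limit.
\end{proof}

\section{Comparison of particles and population}\label{sec:comparison}

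We now bound $X_n-\bar X_n$ on a finite horizon $T$, with a loss that is
polynomial in $T$ and $R$. Everything in this section holds for both kernels.

\subsection{Consistency of the initial configuration}

We say that $\mu_0$ is \emph{$(\varepsilon,m)$-consistent} at resolution $R$ if
\begin{equation}\label{eq:consistent}
 \Bigl|\int A\,e_\xi(\bar X_n)\,e_{\xi'}(\bar X_k)\dd(\mu_0-\rho_0)\Bigr|
 \le\varepsilon\|A\|_{C^m}
\end{equation}
for all smooth $A$, all $n,k\ge0$, and all $|\xi|_\infty,|\xi'|_\infty\le3R$.

\begin{lemma}[Consistent configurations]\label{lem:consistent}
Every probability measure $\mu_0$ is $(\varepsilon,d)$-consistent with
$\varepsilon=CR^d\|\mu_0-\rho_0\|_{H^{-d}}$. There is $c_0\in(0,1]$ such that, for
$R\le c_0\ell$, the lattice is $(C_m\ell^{-m},m)$-consistent for every integer
$m>d$.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:consistent} is $F=Ae^{2\uppi\mathrm i\Theta}$, with
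$\Theta=\xi\cdot\bar X_n+\xi'\cdot\bar X_k$. Proposition~\ref{prop:population}
gives $|\nabla^r\Theta|\le C_rR$ for $r\ge1$. Thus
$\|F\|_{H^d}\le CR^d\|A\|_{C^d}$, which proves the first assertion.

For the lattice, $\int F\dd(\mu_0-\rho_0)=\sum_{j\ne0}\widehat F(\ell j)$. If
$c_0$ is small, the phase $\Theta-\ell j\cdot x$ has gradient of size at least
$\ell|j|/2$, and its derivatives of order $r\ge2$ are at most $C_r\ell$.
Integrating by parts $m$ times gives
$|\widehat F(\ell j)|\le C_m(\ell|j|)^{-m}\|A\|_{C^m}$. Sum over $j$.
\end{proof}

\subsection{Stability with polynomial loss}

\begin{proposition}[Finite-horizon comparison]\label{prop:comparison}
For every $m,L\ge1$ there is $C_*\ge4$ with the following property. Let $\mu_0$
be $(\varepsilon,m)$-consistent at resolution $R$, with $\varepsilon\ge R^{-L}$.
Let $T\ge1$, and suppose that
\begin{equation}\label{eq:small}
 \delta:=C_*TR^d\varepsilon\quad\text{satisfies}\quad C_*T^3R^{d+2}\delta\le1.
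\end{equation}
Then, for $t_n\le T$,
\[
 \|v_n-\bar v_n\|_{C^1}\le\delta,\qquad
 \|X_n-\bar X_n\|_\infty\le CT\delta,\qquad
 \Delta_R(\mu_n)\le C(e^{-\lambda t_n}+T\delta).
\]
\end{proposition}

\begin{proof}
Constants $C$ below do not depend on $C_*$. Condition \eqref{eq:small} implies
\begin{equation}\label{eq:small2}
 \varepsilon\le\delta\le\tfrac14,\qquad T^2\delta\le1,\qquad
 TR^{1+d/2}\delta\le1,\qquad R^2T^2\delta^2\le\varepsilon.
\end{equation}
Decompose $w_k:=v_k-\bar v_k=\omega g_k-\tau_k$, where
\[
 g_k:=h_R[\mu_k-\bar\rho_k],\qquad \tau_k:=\omega(I-P_R)h[\bar\rho_k].
\]
Since $\varepsilon\ge R^{-L}$, Proposition~\ref{prop:population} gives
$\|\tau_k\|_{C^1}\le Ce^{-\lambda t_k}\varepsilon/R$.

Fix $n$ with $t_n\le T$, and assume inductively that $\|w_k\|_{C^1}\le\delta$ for
$k<n$. For these $k$ the map $\Psi_k:=\id+\eta v_k$ is a diffeomorphism, and
$\sum_\xi|\widehat g_k(\xi)|\le CR^{d/2}\|g_k\|_2\le CR^{d/2}\delta$. For
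$k\le n$, introduce the smooth density $\rho_k:=(X_k)_\#\rho_0$. We compare
$\mu_k$ with $\rho_k$, and then $\rho_k$ with $\bar\rho_k$.

\emph{Step 1: $\mu_k$ is close to $\rho_k$.} Let $Y_k:=X_k-\bar X_k$. From
$|Y_{k+1}|\le(1+C\eta e^{-\lambda t_k})|Y_k|+\eta\delta$ we get
$|Y_k|\le CT\delta$ for $k\le n$. Expanding one order further,
\[
 Y_{k+1}=\bigl(I+\eta\nabla\bar v_k(\bar X_k)\bigr)Y_k+\eta w_k(\bar X_k)
 +O\bigl(\eta e^{-\lambda t_k}T^2\delta^2+\eta T\delta^2\bigr).
\]
Therefore, for $j\le n$,
\begin{equation}\label{eq:Y}
 Y_j=\eta\sum_{k<j}D\bar X_j(D\bar X_{k+1})^{-1}(\omega g_k)(\bar X_k)
 +O(T^2\delta^2+\varepsilon/R).
\end{equation}
Let $F=Be_\xi$, where $|\xi|_\infty\le3R$ and $B$ is $1$, $\omega$, or a
component of $\beta$. Then
\[
 \int F\dd(\mu_j-\rho_j)
 =\int\bigl[F(\bar X_j)+\nabla F(\bar X_j)\cdot Y_j\bigr]\dd(\mu_0-\rho_0)
 +O(R^2T^2\delta^2).
\]
Insert \eqref{eq:Y} and expand each $g_k$ in its Fourier series. Every resulting
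integral has the form \eqref{eq:consistent}. The amplitude has $C^m$ norm at most
$C$ for the term $F(\bar X_j)$, and at most $CR|\widehat g_k(\xi')|$ for the
others. By \eqref{eq:small2},
\begin{equation}\label{eq:alias}
 \Bigl|\int F\dd(\mu_j-\rho_j)\Bigr|
 \le C\varepsilon(1+TR^{1+d/2}\delta)+CR^2T^2\delta^2\le C\varepsilon.
\end{equation}
By Parseval's identity,
\begin{equation}\label{eq:alias-H1}
 \|h_R[\mu_j-\rho_j]\|_{H^1}\le CR^{d/2}\varepsilon\qquad(j\le n).
\end{equation}

\emph{Step 2: $\rho_k$ is close to $\bar\rho_k$.} Put
$z_k:=\log(\rho_k/\bar\rho_k)$, $\bar u_k:=\log(\bar\rho_k/\pi)$ and
$\sigma_k:=e^{-\lambda t_k}+T\delta$. Note that $\eta\sum_{k<n}\sigma_k\le C$.
Subtracting the two instances of \eqref{eq:step} gives, for $k<n$,
\begin{align}
 z_{k+1}\circ\Psi_k
 &=z_k-\bigl[J(v_k)-J(\bar v_k)\bigr]
 +\bigl[\bar u_{k+1}\circ(\id+\eta\bar v_k)-\bar u_{k+1}\circ\Psi_k\bigr]\notag\\
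 &=z_k-\eta\,\cS w_k+O\bigl(\eta\sigma_k(|w_k|+|\nabla w_k|)\bigr).
 \label{eq:z}
\end{align}
The error bound is pointwise, and follows from \eqref{eq:J} and
$\|\nabla\bar u_{k+1}\|_\infty\le Ce^{-\lambda t_k}$. Since $z_0=0$, we obtain
$\|z_k\|_\infty\le CT\delta$. Consequently
$\rho_k-\bar\rho_k=\pi z_k(1+O(\sigma_k))$. The map $h_R:L^2\to H^1$ is bounded
uniformly in $R$, so \eqref{eq:alias-H1} gives
\begin{equation}\label{eq:w}
 \|w_k-\omega h_R[\pi z_k]\|_{H^1}\le C\sigma_k\|z_k\|_2+CR^{d/2}\varepsilon.
\end{equation}

The operator $\mathsf Tz:=\cS_\omega h_R[\pi z]$ satisfies
\[
 \int z'\,\mathsf Tz\dd\pi
 =\langle\cS_\omega^*(\pi z'),P_R\K\cS_\omega^*(\pi z)\rangle .
\]
It is therefore self-adjoint and nonnegative on $L^2(\pi)$, and its norm is
bounded uniformly in $R$. For small $\eta_0$, the operator $I-\eta\mathsf T$ is a
contraction. Also
$\int z_{k+1}^2\dd\pi=\int(z_{k+1}\circ\Psi_k)^2e^{J(v_k)}\dd\pi$, and
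$|J(v_k)|\le C\eta\sigma_k$. Thus \eqref{eq:z} and \eqref{eq:w} yield
\[
 \|z_{k+1}\|_{L^2(\pi)}
 \le(1+C\eta\sigma_k)\|z_k\|_{L^2(\pi)}+C\eta R^{d/2}\varepsilon,
 \qquad\text{so}\qquad \|z_n\|_2\le CTR^{d/2}\varepsilon.
\]

\emph{Step 3: closing the induction.} The last bound and \eqref{eq:alias-H1} give
$\|g_n\|_{H^1}\le CTR^{d/2}\varepsilon$. By \eqref{eq:bernstein},
$\|w_n\|_{C^1}\le CTR^d\varepsilon$, which is at most $\delta$ once $C_*\ge C$.
The bound on $X_n-\bar X_n$ was proved in Step~1. Finally, every $F\in\cT_{3R}$
satisfies $\sum_\xi|\widehat F(\xi)|\le CR^d\|F\|_1$. Hence \eqref{eq:alias} gives
$\Delta_R(\mu_n)\le CR^d\varepsilon+\|\rho_n-\pi\|_\infty\le C\sigma_n$.
\end{proof}

\section{Spectral gap and trapping}\label{sec:trap}

The comparison deteriorates as $T\to\infty$, so we need a separate reason for the
particles to stop. In this section we use the gradient kernel. Then $h_R[\mu]$
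belongs to $\mathcal G_R:=\nabla\cT_R$. The case $p=2$ below suffices for
Theorems~\ref{thm:lattice} and~\ref{thm:iid}. Large $p$ is needed for
Theorem~\ref{thm:switch}.

\subsection{The linearized velocity recursion}

Moving $\pi$ by $\eta\omega h$ changes it by $-\eta\pi\cS_\omega h$ to first
order. The operator that governs the velocity near the target is therefore
\[
 \A h:=h_R[\pi\cS_\omega h]\qquad(h\in\mathcal G_R).
\]

\begin{lemma}[Uniform gap]\label{lem:gap}
For $2\le p<\infty$ there are $K_p\ge1$ and $c_p>0$ such that
\[
 \|(I-\eta\A)^nh\|_p\le K_pe^{-c_pt_n}\|h\|_p\qquad(h\in\mathcal G_R,\ n\ge0).
\]
The threshold $\eta_0$ does not depend on $p$.
\end{lemma}

\begin{proof}
\emph{Decay in $H^1$.} For $h=\nabla\psi$ and $h'=\nabla\psi'$ in $\mathcal G_R$,
identity \eqref{eq:key} gives
\begin{equation}\label{eq:gram}
 \langle\nabla\A h,\nabla h'\rangle=\int\cL\psi\,\cL\psi'\dd\pi.
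\end{equation}
So $\A$ is self-adjoint for the inner product $\langle\nabla h,\nabla h'\rangle$.
By \eqref{eq:elliptic}, its spectrum lies in an interval $[c,C]$ independent of
$R$. For small $\eta_0$, the norm of $(I-\eta\A)^n$ in this inner product is at
most $e^{-ct_n}$.

\emph{Decay in $L^2$.} Let $\Q:=-\K\nabla\nabla\cdot{}$ be the orthogonal
projection onto gradients. Using
$\omega\pi\cS_\omega h=\nabla\cdot(ah)+(\omega\pi\beta-\nabla a)\cdot h$, we find
\[
 \A h=\A_1h+P_RB_1h,\qquad \A_1h:=P_R\Q(ah),
\]
where $B_1h:=\K[\beta\pi\cS_\omega h-\nabla((\omega\pi\beta-\nabla a)\cdot h)]$ has
order $-1$. On $\mathcal G_R$, the operator $\A_1$ is self-adjoint in $L^2$ with
spectrum in $[a_-,a_+]$. Moreover,
\[
 (I-\eta\A)^n=(I-\eta\A_1)^n
 -\eta\sum_{k<n}(I-\eta\A)^{n-1-k}P_RB_1(I-\eta\A_1)^k.
\]
Since $P_RB_1:L^2\to H^1$ is uniformly bounded, the first part of the proof
bounds the $L^2$ norm of the right side by $C(1+t_n)e^{-ct_n}$. This settles
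$p=2$.

\emph{Decay in $L^p$.} Let $p>2$. For $h=\nabla\psi$ with $\psi$ of mean zero, we
have $\Q(ah)=ah+(I-\Q)(\psi\nabla a)$. Hence
\[
 \A h=\A_0h+P_RBh,\qquad \A_0h:=P_R(ah),
\]
with $B$ of order $-1$ and independent of $R$. Choose $q\in[2,p)$ with
$W^{1,q}\subset L^p$. By interpolation, for every $\kappa>0$,
\[
 \|P_RBh\|_p\le C\|h\|_q\le\kappa\|h\|_p+C_\kappa\|h\|_2.
\]
Lemma~\ref{lem:toeplitz} shows that $(I-\eta\A_0)^n$ decays exponentially on
$\cT_R$ in the $L^p$ norm. Put $y_n:=\|(I-\eta\A)^nh\|_p$. Duhamel's formula around
$\A_0$ and the case $p=2$ give, for some $c>0$,
\[
 y_n\le Ce^{-ct_n}y_0
 +C\eta\sum_{k<n}e^{-c(t_n-t_k)}\bigl(\kappa y_k+C_\kappa e^{-ct_k}y_0\bigr).
\]
Thus $S_n:=\max_{k\le n}e^{ct_k/2}y_k$ satisfies
$S_n\le C_\kappa'y_0+C\kappa S_n$. Take $\kappa$ small.
\end{proof}

\begin{remark}[The role of the gradient projection]\label{rem:scalar}
For the scalar kernel, the quadratic form in \eqref{eq:gram} becomes
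$\int|\cS_\omega h|^2\dd\pi$ on all mean-zero band-limited fields. When $d\ge2$
there are nonzero smooth mean-zero fields with $\cS_\omega h=0$. On their
truncations the form is smaller than any power of $1/R$, so the lower bound used
above fails.
\end{remark}

\subsection{The nonlinear trap}

\begin{proposition}[Trapping]\label{prop:trap}
For $2\le p<\infty$ there is $\delta_p>0$ with the following property. Let
$\mu_0$ be any probability measure such that
\begin{equation}\label{eq:trap}
 R^{-1}+\Delta_R(\mu_0)+R^{1+d/p}\|h_R[\mu_0]\|_p\le\delta_p.
\end{equation}
Then the iteration \eqref{eq:particle} satisfies
\begin{equation}\label{eq:trap-decay}
 \|h_R[\mu_n]\|_p\le2K_pe^{-c_pt_n/2}\|h_R[\mu_0]\|_p\qquad(n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Write $h_k:=h_R[\mu_k]$, and assume \eqref{eq:trap-decay} up to step $n$.
Constants below do not depend on $\delta_p$. By \eqref{eq:bernstein},
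\[
 \|v_k\|_\infty\le C\delta_pR^{-1}e^{-c_pt_k/2},\qquad
 \|X_{k+1}-\id\|_\infty\le C\delta_pR^{-1}\qquad(k\le n).
\]
For small $\delta_p$, the segment from $X_k(x)$ to $X_{k+1}(x)$ stays within
$2/R$ of $x$. Lemma~\ref{lem:sampling} then gives $\Delta_R(\mu_k)\le C\delta_p$.

Fix $k\le n$, and let $\varphi,\Phi$ be as in \eqref{eq:dual}. Taylor's formula
gives
\[
 \langle h_{k+1}-h_k,\varphi\rangle
 =\eta\int v_k\cdot\nabla\cS_\omega\Phi\dd\pi
 +\eta\int v_k\cdot\nabla\cS_\omega\Phi\dd(\mu_k-\pi)+\mathcal E.
\]
After an integration by parts, the first integral equals
$-\int\cS_\omega h_k\,\cS_\omega\Phi\dd\pi=-\langle\A h_k,\varphi\rangle$. For the
remainder, H\"older's inequality, \eqref{eq:maximal} and \eqref{eq:dual} give
\[
 |\mathcal E|\le C\eta^2\|v_k\|_\infty\sum_{j\le3}\int h_k^*\,(\nabla^j\Phi)^*\dd\mu_0
 \le C\eta\delta_p\|h_k\|_p .
\]

The middle integrand is a finite sum of terms $BG$. Here $B$ is a fixed smooth
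function, and $G\in\cT_{2R}$ is a component of $h_k$ times a derivative of $\Phi$
of order at most two. In particular $\|G\|_1\le C\|h_k\|_p$. We have
$(P_RB)G\in\cT_{3R}$ and $\|B-P_RB\|_\infty\le C/R$. Using \eqref{eq:maximal} for
the second piece,
\[
 \Bigl|\int BG\dd(\mu_k-\pi)\Bigr|
 \le C\bigl(\Delta_R(\mu_k)+R^{-1}\bigr)\|G\|_1\le C\delta_p\|h_k\|_p.
\]

Taking the supremum over $\varphi$, we conclude that
\[
 h_{k+1}=(I-\eta\A)h_k+\eta r_k,\qquad r_k\in\mathcal G_R,\qquad
 \|r_k\|_p\le C\delta_p\|h_k\|_p.
\]
Duhamel's formula, Lemma~\ref{lem:gap} and the induction hypothesis now give
\[
 \|h_{n+1}\|_p\le(K_p+C\delta_p)e^{-c_pt_{n+1}/2}\|h_0\|_p .
\]
For small $\delta_p$ this is \eqref{eq:trap-decay} at step $n+1$.
\end{proof}

\section{All-time convergence and sampling accuracy}\label{sec:proofs}

\subsection{Entering the trap}

The comparison lasts long enough to bring the particles into the trap. The
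resulting statement is deterministic. By Lemma~\ref{lem:consistent}, it applies
for large $R$ to every configuration with
$\|\mu_0-\rho_0\|_{H^{-d}}\le cR^{-3d-3}$.

\begin{proposition}[All-time comparison]\label{prop:alltime}
Use the gradient kernel. Let $\mu_0$ be $(\varepsilon,m)$-consistent at resolution
$R$, where $R^{-L}\le\varepsilon\le R^{-2d-3}$ and $R\ge R_0(m,L)$. Then
\[
 \|v_n\|_{C^1}\le Ce^{-\gamma t_n},\qquad
 \|X_n-\bar X_n\|_\infty\le R^{2d}\varepsilon\qquad(n\ge0),
\]
where $C$ and $\gamma\in(0,\lambda]$ depend only on the data.
\end{proposition}

\begin{proof}
Take $T:=\lambda^{-1}\log(1/\varepsilon)$, so that
$1\le T\le L\lambda^{-1}\log R$. Then
$\delta=C_*TR^d\varepsilon=O(R^{-d-3}\log R)$. For large $R$, condition
\eqref{eq:small} holds. Since $\varepsilon^{3/4}\le R^{-3d/2-9/4}$, we also have
\begin{equation}\label{eq:slack}
 R^{1+d/2}\delta\le\varepsilon^{1/4}=e^{-\lambda T/4}.
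\end{equation}
Let $n_0$ be the last step with $t_{n_0}\le T$. For $n\le n_0$,
Proposition~\ref{prop:comparison} gives
\[
 \|v_n\|_{C^1}\le Ce^{-\lambda t_n}+\delta\le Ce^{-\lambda t_n/4}.
\]
As $e^{-\lambda t_{n_0}}\le C\varepsilon$, it also gives
$\|h_R[\mu_{n_0}]\|_2\le C\delta$ and $\Delta_R(\mu_{n_0})=O(T\delta)$. So
$\mu_{n_0}$ satisfies \eqref{eq:trap} with $p=2$ when $R$ is large. By
Proposition~\ref{prop:trap} and \eqref{eq:bernstein},
\[
 R\|v_n\|_\infty+\|v_n\|_{C^1}\le CR^{1+d/2}\delta\,e^{-c(t_n-t_{n_0})}
 \qquad(n\ge n_0).
\]
With \eqref{eq:slack}, this proves the first bound for
$\gamma:=\min\{c,\lambda/4\}$.

Up to step $n_0$ the maps $X_n$ and $\bar X_n$ differ by $O(T\delta)$. Afterwards
they move by at most $CR^{d/2}\delta$ and $C\varepsilon$, respectively. The total
is $O(R^{3d/2}\varepsilon\log^2R)$, which is at most $R^{2d}\varepsilon$ for large
$R$.
\end{proof}

\subsection{Lattice initialization}

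\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take $c_0$ from Lemma~\ref{lem:consistent}, small enough for both kernels. For
large $N$ the lattice is $(R^{-2d-3},2d+4)$-consistent, so
Proposition~\ref{prop:alltime} applies. The bound on $v_n$ shows that the
particles converge and that the velocity of the limit vanishes. Since
$\KSD_R(\mu_n)\le C\|v_n\|_{C^1}$, it also proves \eqref{eq:linear}.
Lemma~\ref{lem:cubature} gives the estimate for $d_s$. Since $\bar X_\infty$ is
Lipschitz and sends $\rho_0$ to $\pi$,
\[
 W_\infty(\mu_n,\pi)\le\|X_n-\bar X_\infty\|_\infty+CW_\infty(\mu_0,\rho_0)
 \le R^{-3}+Ce^{-\lambda t_n}+C/\ell.
\]

The lower bound is the classical argument of \citet{Bakhvalov1959}. Divide $\T^d$
into at least $2N$ equal cubes of side $r\asymp N^{-1/d}$. At least half of them
have no atom of $\mu$ in their interior. On each such cube place a rescaled copy
of a fixed nonnegative smooth bump, of height $r^s$, and let $f$ be the sum. Then
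$\|f\|_{C^m}\le C_mr^{s-m}$ for all $m$, so $\|f\|_{\cC^s}\le C_s$. On the other
hand, $\int f\dd\mu=0$ and $\int f\dd\pi\ge cr^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
For every integer $L'\ge d$, the lattice is $(R^{-L'},L'+1)$-consistent when $N$
is large. Apply Proposition~\ref{prop:comparison} with $T=N^L$, and with $L'$ so
large that \eqref{eq:small} holds and $T\delta=o(N^{-L})$. For large $N$ and
$t_n\le T$, we get $\KSD_R(\mu_n)\le C(e^{-\lambda t_n}+N^{-L})$ and
$\|X_n-\bar X_n\|_\infty\le N^{-L}$. The bounds \eqref{eq:optimal} follow as in the
preceding proof.
\end{proof}

\subsection{Independent initialization}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Dirac masses are bounded in the Hilbert space $H^{-d}$. Hence
$\E\|\mu_0-\rho_0\|_{H^{-d}}^2\le C/N$, and changing one particle changes this
norm by at most $C/N$. By the bounded-differences inequality, the event
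$\|\mu_0-\rho_0\|_{H^{-d}}\le N^{-1/2}\log N$ is overwhelming. On this event,
$\mu_0$ is $(\varepsilon,d)$-consistent with $\varepsilon=CR^dN^{-1/2}\log N$.

Because $(3d+3)\theta<1/2$, we have $R^{-1/\theta}\le\varepsilon\le R^{-2d-3}$ for
large $N$. Proposition~\ref{prop:alltime} gives \eqref{eq:linear} and
\eqref{eq:chaos}, and Lemma~\ref{lem:cubature} gives \eqref{eq:iid-error}. The maps
$\bar X_n$ are uniformly Lipschitz, so on the same event
\[
 \sup_nW_1(\mu_n,\bar\rho_n)\le CW_1(\mu_0,\rho_0)+CN^{-1/2+3d\theta}\log N.
\]
For $d\ge3$ and $\theta<1/(18d)$, the last term is $o(N^{-1/d})$, and
$\E W_1(\mu_0,\rho_0)\le CN^{-1/d}$ by \citet{FournierGuillin2015}. The
complementary event is negligible because $W_1$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Let $R:=\lfloor N^{(1-\epsilon)/d}\rfloor$ be the new cutoff, and put
$p:=8/\epsilon$. We verify \eqref{eq:trap} for $\mu_{n_1}$. The points
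$Z_i:=\bar X_\infty(x_0^i)$ are independent with law $\pi$. Let $\widetilde\mu$ be
their empirical measure. By \eqref{eq:chaos} and the choice of $n_1$, on an
overwhelming event,
\[
 W_\infty(\mu_{n_1},\widetilde\mu)\le r:=CN^{-1/2+\epsilon/4}\log N.
\]

Fix $x\in\T^d$. The value $h_R[\widetilde\mu](x)$ is the average of the
independent centered vectors $h_R[\delta_{Z_i}](x)$. Summing over
$0<|\xi|_\infty\le R$ and using Parseval's identity, we bound their size and
variance by
\[
 C\sum|\xi|^{-1}\le CR^{d-1}\qquad\text{and}\qquad
 C\sum|\xi|^{-2}\le CR^{d-2}\log R,
\]
respectively. Likewise, $\Gamma_R*(\widetilde\mu-\pi)(x)$ is an average of
independent centered variables with size and variance at most $CR^d$. By
\eqref{eq:bernstein}, the supremum of a polynomial in $\cT_{4R}$ is at most twice
its maximum over a grid of $CR^d$ points. Apply Bernstein's concentration
inequality at each grid point with failure probability $Ce^{-\log^2N}$. Since
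$R^d\le N^{1-\epsilon}$, on an overwhelming event
\[
 \Delta_R(\widetilde\mu)+R\|h_R[\widetilde\mu]\|_\infty
 \le\|\Gamma_R*(\widetilde\mu-\pi)\|_\infty+R\|h_R[\widetilde\mu]\|_\infty
 \le CN^{-\epsilon/2}\log^2N.
\]

Because $d\ge2$, we have $Rr\le CN^{-\epsilon/4}\log N$. Also
$R^{d/p}\le N^{\epsilon/8}$. Lemma~\ref{lem:sampling} therefore gives
\[
 \Delta_R(\mu_{n_1})+R^{1+d/p}\|h_R[\mu_{n_1}]\|_p\le CN^{-\epsilon/8}\log^2N.
\]
For large $N$, Proposition~\ref{prop:trap} applies from step $n_1$. With
\eqref{eq:bernstein}, it yields $\|v_n\|_{C^1}\le Ce^{-c_p(t_n-t_{n_1})/2}$. The
particles therefore converge, and Lemma~\ref{lem:cubature} gives the error bound.
\end{proof}

\section{Open directions}\label{sec:open}

\begin{enumerate}
\item For the translation-invariant scalar kernel in dimension $d\ge2$, with or
without cutoff, the all-time problem remains open. The nearly divergence-free
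fields of Remark~\ref{rem:scalar} are very weakly damped, and our argument does
not control the displacement they produce in infinite time.

\item Theorem~\ref{thm:switch} changes the cutoff once. To use the large cutoff
from the start, one would need a version of Proposition~\ref{prop:comparison} in
$L^p$ for large $p$, where $I-\eta\mathsf T$ need not be a contraction.

\item The constants depend on upper and lower bounds for $\pi$ and $\rho_0$.
Initial densities that vanish, and targets on $\R^d$, call for a resolution that
varies in space.
\end{enumerate}

\appendix

\section{Higher derivatives of the population}\label{app:higher}

We keep the notation of Section~\ref{sec:population}. Let $m\ge2$, and assume that
$\|u_k\|_{W^{m-1,p}}\le Ce^{-\lambda t_k}$ for all $k$. We prove the same bound for
$y_k:=\|\nabla^mu_k\|_p$. Since $u_k$ is bounded,
$\|\nu_k\|_{W^{j,p}}\le C_j\|u_k\|_{W^{j,p}}$ for every $j$. The map
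$\nu_k\mapsto\mathbf v_k$ has order zero. By Sobolev embedding, both $f=u_k$ and
$f=\mathbf v_k$ therefore satisfy
\begin{equation}\label{eq:tame}
 \|f\|_{C^{m-2}}+\|f\|_{W^{m-1,p}}\le Ce^{-\lambda t_k},\qquad
 \|f\|_{C^{m-1}}+\|f\|_{W^{m,p}}\le C(1+y_k).
\end{equation}
Apply $\nabla^m$ to the identity
\[
 u_{k+1}\circ\Psi_k=u_k-\eta a(e^{u_k}-1)-\eta\cR\nu_k
 -\eta^2\mathcal Q(x,\eta\mathbf v_k)[\mathbf v_k,\mathbf v_k].
\]
The leading terms are $(\nabla^mu_{k+1}\circ\Psi_k)[D\Psi_k,\dots,D\Psi_k]$ on the
left and $(1-\eta ae^{u_k})\nabla^mu_k$ on the right. We check that every other
term has $L^p$ norm at most $C\eta e^{-\lambda t_k}(1+y_k)$.

On the left, such a term is $\nabla^ju_{k+1}\circ\Psi_k$, with $j<m$, times
derivatives of $\Psi_k$ whose orders add up to $m$. At least one of these is
$\eta\nabla^iv_k$ with $i\ge2$, and at most one has order $m$. Estimate
$\nabla^ju_{k+1}$ in $L^p$ and the rest in $L^\infty$.

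On the right, $\eta(e^{u_k}-1)\nabla^ma$ and $\eta\nabla^m\cR\nu_k$ are controlled
by the induction hypothesis. Each remaining term is $\eta$ times a bounded function
times a product of factors $\nabla^if$, with $f$ as in \eqref{eq:tame} and total
order at most $m$. A factor of order $m$ can come only from the quadratic term. It
is then multiplied by $\mathbf v_k=O(e^{-\lambda t_k})$. Otherwise, estimate a
factor of highest order in $L^p$. The others have order at most $m-2$, except
possibly one factor of order one when $m=2$. In each case \eqref{eq:tame} gives the
claim.

Inverting $D\Psi_k$ and changing variables costs a factor
$1+C\eta e^{-\lambda t_k}$. Hence
\[
 y_{k+1}\le(1-c_2\eta+C\eta e^{-\lambda t_k})y_k+C\eta e^{-\lambda t_k}.
\]
Since $\lambda\le c_2/4$, it follows that $y_k\le C_me^{-\lambda t_k}$. No further
restriction on $\eta$ was used.

\section{Truncated multiplication operators}\label{app:toeplitz}

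The operator $\A_0F=P_R(aF)$ is a finite section of a multidimensional Toeplitz
operator; see \citet{BottcherSilbermann} for the general stability theory. We give
a direct proof of the estimate needed in Lemma~\ref{lem:gap}.

\begin{lemma}\label{lem:toeplitz}
Let $a>0$ be smooth, $1<p<\infty$ and $\eta a_+\le1$. There are $C,c>0$, depending
only on $d$, $a$ and $p$, such that
$\|(I-\eta\A_0)^nF\|_p\le Ce^{-ct_n}\|F\|_p$ for all $F\in\cT_R$.
\end{lemma}

\begin{proof}
All operators act on $\cT_R$. Put $g:=1-a/a_+$ and $EF:=P_R(gF)$, and fix
$\|g\|_\infty<\varrho<1$. For an integer $B$, let $E_BF:=P_R((P_Bg)F)$. We have
$\|g-P_Bg\|_\infty\le C_sB^{-s}$ for every $s$, so $\|E_B\|_{2\to2}\le\varrho$ for
large $B$.

Consider the coefficient of $e_{\xi+k}$ in $E_B^ne_\xi$. It has modulus at most
$\varrho^n$ and vanishes unless $|k|_\infty\le nB$. It is a sum over $n$-step paths
from $\xi$ to $\xi+k$ that stay in $[-R,R]^d$. The steps lie in $[-B,B]^d$, and the
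weight of a path depends only on its steps. The coefficient therefore depends on
$\xi$ only through the numbers $\min\{R\pm\xi_j,nB\}$, $1\le j\le d$. These numbers
are constant on each of at most $(2nB+1)^d$ boxes that partition the cube.

It follows that $E_B^n$ is a linear combination, with coefficients at most
$\varrho^n$, of at most $(2nB+1)^{2d}$ operators. Each is a projection onto a box
followed by multiplication by some $e_k$. Let $C_p\ge1$ bound the $L^p$ norms of all
box projections. Telescoping $E^n-E_B^n$, we obtain
\[
 \|E^n\|_{p\to p}\le C_p(2nB+1)^{2d}\varrho^n+nC_p^n\,C_sB^{-s}.
\]
Choose $B=\lceil\varrho^{-n/(4d)}\rceil$, and fix $s$ with
$C_p\varrho^{s/(4d)}<1$. Both terms tend to zero as $n\to\infty$, uniformly in $R$.
Some fixed power of $E$ thus has norm at most $1/2$, and so
$\|E^n\|_{p\to p}\le C\varrho_1^n$ for some $\varrho_1<1$.

Finally, $I-\eta\A_0=(1-\eta a_+)I+\eta a_+E$. The binomial formula gives
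\[
 \|(I-\eta\A_0)^n\|_{p\to p}\le C\bigl(1-\eta a_+(1-\varrho_1)\bigr)^n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Bakhvalov(1959)]{Bakhvalov1959}
N.~S. Bakhvalov. On the approximate calculation of multiple integrals (1959).
English translation: \emph{J. Complexity} 31 (2015), 502--516.

\bibitem[Balasubramanian et~al.(2026)]{BBK2026}
K.~Balasubramanian, S.~Banerjee, and A.~Korba. Uniform-in-time
propagation-of-chaos for Stein variational gradient descent.
arXiv:2607.00149, 2026.

\bibitem[Banerjee et~al.(2024)]{BBG2024}
S.~Banerjee, K.~Balasubramanian, and P.~Ghosal. Improved finite-particle
convergence rates for Stein variational gradient descent. arXiv:2409.08469, 2024.

\bibitem[Banerjee and Kim(2026)]{BanerjeeKim2026}
S.~Banerjee and D.~Kim. Quantitative target convergence and uniform-in-time
propagation of chaos for Langevin-regularized SVGD. arXiv:2608.28827, 2026.

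\bibitem[Beale et~al.(1984)]{BKM1984}
J.~T. Beale, T.~Kato, and A.~Majda. Remarks on the breakdown of smooth solutions
for the 3-D Euler equations. \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem[Beale and Majda(1982)]{BealeMajda1982}
J.~T. Beale and A.~Majda. Vortex methods II: Higher order accuracy in two and
three dimensions. \emph{Math. Comp.} 39 (1982), 29--52.

\bibitem[Bondarenko et~al.(2013)]{BRV2013}
A.~Bondarenko, D.~Radchenko, and M.~Viazovska. Optimal asymptotic bounds for
spherical designs. \emph{Ann. of Math.} 178 (2013), 443--452.

\bibitem[B\"ottcher and Silbermann(2006)]{BottcherSilbermann}
A.~B\"ottcher and B.~Silbermann. \emph{Analysis of Toeplitz Operators}.
Second edition, Springer, 2006.

\bibitem[Carrillo et~al.(2024)]{CSW2024}
J.~A. Carrillo, J.~Skrzeczkowski, and J.~Warnett. The Stein-log-Sobolev
inequality and the exponential rate of convergence for the continuous Stein
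variational gradient descent method. arXiv:2412.10295, 2024.

\bibitem[Chizat et~al.(2026)]{Chizat2026}
L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real. Quantitative local
convergence of mean-field Stein variational gradient flow. arXiv:2605.09456, 2026.

\bibitem[Duncan et~al.(2023)]{Duncan2023}
A.~Duncan, N.~N\"usken, and L.~Szpruch. On the geometry of Stein variational
gradient descent. \emph{J. Mach. Learn. Res.} 24 (2023).

\bibitem[Fournier and Guillin(2015)]{FournierGuillin2015}
N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of
the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem[Han and Liu(2018)]{HanLiu2018}
J.~Han and Q.~Liu. Stein variational gradient descent without gradient.
\emph{ICML}, 2018.

\bibitem[Korba et~al.(2020)]{Korba2020}
A.~Korba, A.~Salim, M.~Arbel, G.~Luise, and A.~Gretton. A non-asymptotic analysis
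for Stein variational gradient descent. \emph{NeurIPS}, 2020.

\bibitem[Lee and Ghosal(2026)]{LeeGhosal2026}
J.~Lee and P.~Ghosal. Uniform-in-time and uniform-in-temperature particle
approximations of Coulomb MMD flows. arXiv:2610.15950, 2026.

\bibitem[Liu(2017)]{Liu2017}
Q.~Liu. Stein variational gradient descent as gradient flow. \emph{NeurIPS}, 2017.

\bibitem[Liu and Wang(2016)]{LiuWang2016}
Q.~Liu and D.~Wang. Stein variational gradient descent: A general purpose Bayesian
inference algorithm. \emph{NeurIPS}, 2016.

\bibitem[Liu and Wang(2018)]{LiuWang2018}
Q.~Liu and D.~Wang. Stein variational gradient descent as moment matching.
\emph{NeurIPS}, 2018.

\bibitem[Liu et~al.(2023)]{LiuEtAl2023}
T.~Liu, P.~Ghosal, K.~Balasubramanian, and N.~Pillai. Towards understanding the
dynamics of Gaussian-Stein variational gradient descent. \emph{NeurIPS}, 2023.

\bibitem[Lu et~al.(2019)]{LuLuNolen2019}
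J.~Lu, Y.~Lu, and J.~Nolen. Scaling limit of the Stein variational gradient
descent: The mean field regime. \emph{SIAM J. Math. Anal.} 51 (2019), 648--671.

\bibitem[Shi and Mackey(2023)]{ShiMackey2023}
J.~Shi and L.~Mackey. A finite-particle convergence rate for Stein variational
gradient descent. \emph{NeurIPS}, 2023.

\bibitem[Strang(1964)]{Strang1964}
G.~Strang. Accurate partial difference methods II: Non-linear problems.
\emph{Numer. Math.} 6 (1964), 37--46.

\bibitem[Taylor(2011)]{Taylor}
M.~E. Taylor. \emph{Partial Differential Equations III: Nonlinear Equations}.
Second edition, Springer, 2011.

\bibitem[Teolis and de~Hoop(2026a)]{TdH2026a}
T.~Teolis and M.~V. de~Hoop. Riesz-kernel Stein variational gradient descent:
Renormalized entropy and long-time particle limits. arXiv:2607.14527, 2026.

\bibitem[Teolis and de~Hoop(2026b)]{TdH2026b}
T.~Teolis and M.~V. de~Hoop. Target-adapted Green--Bessel SVGD: Uniform-in-time
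propagation of chaos and last-iterate consistency. arXiv:2609.08122, 2026.

\bibitem[Wang et~al.(2019)]{WangEtAl2019}
D.~Wang, Z.~Tang, C.~Bajaj, and Q.~Liu. Stein variational gradient descent with
matrix-valued kernels. \emph{NeurIPS}, 2019.

\bibitem[Xu et~al.(2022)]{Xu2022}
L.~Xu, A.~Korba, and D.~Slep\v{c}ev. Accurate quantization of measures via
interacting particle-based optimization. \emph{ICML}, 2022.

\end{thebibliography}

\end{document}
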